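\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SIR}{\mathsf{SIR}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{Single Stream Optimality in Ad-hoc Networks with Multiple Antennas and the Outage Threshold One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Poisson ad-hoc network with $N$ antennas per node and path loss exponent $\alpha$, in which each transmitter sends $k$ streams and each receiver uses partial zero forcing. Vaze and Heath placed the best transmission capacity between $\Omega(N)$ and $O(N^{1+2/\alpha})$, and found that $k=1$ maximizes both bounds. This paper optimizes the capacity itself, and shows that the answer changes at the outage constraint $\epsilon=1/2$. When the nearest interferers are canceled, $k=1$ is the only optimal choice for all $\epsilon\le1/2$ once $N\ge N_0(\alpha)$, and for all $N$ once $\epsilon\le\epsilon_0(\alpha)$. For fixed $\epsilon\le 1/2$ the optimal capacity is determined up to an additive constant. When the canceled interferers are chosen to maximize the signal-to-interference ratio, $k=1$ is the only optimal choice for every $N$, every $\alpha>2$ and every $\epsilon\le1/2$, and the optimal capacity has a closed form. For each $\epsilon>1/2$ and large $N$, under either rule, a single stream loses a constant factor and the optimal $k$ is of order $N$.
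\end{abstract}

\section{Introduction}
In an ad-hoc network with multiple antennas, a transmitter can send several data streams at once, and a receiver can spend some of its spatial receive degrees of freedom (SRDOF) on removing interferers. The two uses compete, since every extra stream makes each interferer more expensive to remove. The transmission capacity \cite{Weber} measures the outcome. It is the throughput per unit area at the largest density for which a stream is in outage with probability at most $\epsilon$.

Vaze and Heath \cite{VH} studied this tradeoff with $N$ antennas per node, $k$ streams, and a partial zero forcing (ZF) receiver that uses $m$ SRDOF for cancelation. Their main result \cite[Theorem 1, Corollary 1]{VH} gives upper and lower bounds that are maximized by $k=1$ and $m$ proportional to $N$. At that point the bounds are $\Omega(N)$ and $O(N^{1+2/\alpha})$. Bounds of this precision do not decide which $k$ is best, because every fixed $k$ gives linear growth, and so does $k$ proportional to $N$.

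In this paper we compare the capacities themselves, without and with channel state information at the transmitter (CSIT). We obtain the following.
\begin{itemize}
\item Without CSIT
\begin{itemize}
\item {\bf Canceling the nearest interferers:} A single stream is strictly optimal for all $\epsilon\le1/2$ if $N\ge N_0(\alpha)$, and for all $N$ if $\epsilon\le\epsilon_0(\alpha)$. We find the terms of order $N$ and $\sqrt N$ in the optimal capacity, with a bounded remainder.
\item {\bf Canceling the interferers that maximize the signal-to-interference ratio (SIR):} A single stream is strictly optimal for every $N$, every $\alpha>2$ and every $\epsilon\le1/2$. The optimal capacity is explicit, and no linear receiver that nulls the other streams of its own transmitter does better.
\item {\bf Sharpness:} Under both rules, for each $\epsilon>1/2$ and large $N$, the optimal $k$ is of order $N$ and a single stream loses a constant factor.
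\end{itemize}
\item With CSIT
\begin{itemize}
\item {\bf Canceling the nearest interferers:} For $\epsilon<1/2$ and large $N$, the optimum is $k=1$ with $m\sim(1-2/\alpha)N$, and beamforming gains a factor tending to $4^{2/\alpha}$.
\end{itemize}
\end{itemize}
For the nearest interferer rule, the range $N<N_0$, $\epsilon_0<\epsilon\le1/2$ is not settled here.

The closest earlier work is as follows. For $k=1$, Jindal, Andrews and Weber \cite{JAW} proved that the capacity is $\Theta(N)$, with constants that do not match. They obtained the fraction $1-2/\alpha$ as the maximizer of their bounds. Louie, McKay and Collings \cite{LMC} showed that ZF with $k$ proportional to $N$ also scales linearly. These results are surveyed in \cite{WA}. For the minimum mean square error (MMSE) receiver, Ben Sik Ali, Cardinal and Gagnon \cite{Ali} found the exact single stream outage probability, starting from a formula of Gao, Smith and Clark \cite{GSC}. Louie, McKay, Jindal and Collings \cite{LMJC} treated several streams. They showed that $k=1$ is optimal in the limit $\epsilon\to0$ with $N$ fixed, and observed the same numerically for larger $\epsilon$ at $N=4$. We know of no earlier proof of single stream optimality on a range of $\epsilon$ that is independent of $N$.

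{\it Notation:} We put $\delta=2/\alpha$ and $a=\alpha/2$. A gamma variable with shape $p$ and unit scale is written $\Gamma_p$. The standard normal distribution function and density are $\Phi$ and $\varphi$. The $\epsilon$-quantile of $X$ is $Q_\epsilon(X)$. The letters $c,K$ denote positive constants that may change from line to line.

{\it Organization:} Section \ref{sec:sys} sets up the model. Sections \ref{sec:no} and \ref{sec:csit} treat transmission without and with CSIT, and Section \ref{sec:conc} concludes. The probabilistic lemmas are in the appendices.

\section{System Model}\label{sec:sys}
We use the model of \cite{VH}. The transmitters form a Poisson process of intensity $\lambda$ in the plane, and each has a receiver at distance $d$. The path loss exponent is $\alpha>2$, all channel coefficients are i.i.d.\ ${\cal CN}(0,1)$, and noise is neglected.

\subsection{Signal Model}
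Without CSIT, each transmitter sends $k$ streams of equal power from $k$ antennas. At a typical receiver, let $\bh\in\mathbb C^N$ be the channel of the stream being decoded. Let $d_n$ and $\bH_n\in\mathbb C^{N\times k}$ be the distance and channel of the $n$th nearest interferer. We call a filter $\bq$ \emph{self-nulling} if it is orthogonal to the channels of the other $k-1$ streams of the intended transmitter. Such a filter gives
\[
\SIR=\frac{d^{-\alpha}|\bq^*\bh|^2}{\sum_{n\ge1}d_n^{-\alpha}|\bq^*\bH_n|^2}.
\]

\subsection{Interference Cancelation Algorithms}
A partial ZF receiver with $m$ SRDOF also nulls $\lfloor m/k\rfloor$ interferers. Its filter is the projection of $\bh$ on the orthogonal complement of all nulled channels. We allow all $k\ge1$, $m\ge0$ with $k+m\le N$, and set
\[
\ell=\lfloor m/k\rfloor+1,\qquad L=k\ell\le N,\qquad M=N+1-L .
\]
There are two rules in \cite{VH} for choosing the $\ell-1$ interferers.
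\begin{enumerate}
\item Cancel the nearest ones.
\item Cancel the set that gives the largest SIR. This is the constrained maximum SIR (CMSIR) algorithm. There are infinitely many sets, so its SIR is a supremum.
\end{enumerate}

\subsection{Problem Formulation}
A stream of rate $R$ has outage probability $P_{out}=P(\SIR\le\beta)$. If $\lambda^\star$ is the largest intensity with $P_{out}\le\epsilon$, the transmission capacity is $C_\epsilon=k\lambda^\star(1-\epsilon)R$. We work with the load
\[
x=\pi d^2\beta^\delta k\lambda .
\]
Then $C_\epsilon$ is $A$ times the largest admissible load, where $A=(1-\epsilon)R/(\pi d^2\beta^\delta)$. A pair $(k,m)$ is \emph{optimal} if it maximizes $C_\epsilon$, and $C^\star_\epsilon$ denotes the maximum.

\section{Without CSIT}\label{sec:no}
\subsection{Canceling the Nearest Interferers}
The points $T_n=\pi\lambda d_n^2$ form a unit rate Poisson process. The signal gain $S\sim\Gamma_M$ and the gains $\rho_n\sim\Gamma_k$ of the uncanceled interferers are independent of each other and of these points \cite{VH,JAW}. Hence $P_{out}=P(X_{k,\ell}\le x)$, where
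\begin{equation}\label{eq:X}
X_{k,\ell}=\tau\Big(\frac S\Sigma\Big)^{\delta},\qquad \tau=kT_\ell,\qquad
\Sigma=\sum_{n\ge\ell}\rho_n\Big(\frac{T_\ell}{T_n}\Big)^a .
\end{equation}
This variable has a positive density on $(0,\infty)$, and $C_\epsilon=A\,Q_\epsilon(X_{k,\ell})$.

Write $\Sigma=\rho_\ell+\Sigma^0$. Given $\tau$, Campbell's formula shows that $\Sigma^0$ has cumulant generating function $\tau\psi_k$ and cumulants $\kappa_j$, where
\begin{equation}\label{eq:cum}
\psi_k(s)=\frac1k\int_1^\infty\big[(1-su^{-a})^{-k}-1\big]du\quad(s<1),\qquad
\kappa_j=\frac{\tau\,\E\Gamma_k^j}{k(ja-1)} .
\end{equation}
In particular $\kappa_j\asymp k^jT_\ell$ for each $j$, uniformly in $k$. With $Y=(a-1)\Sigma/\tau$ we have
\begin{equation}\label{eq:fac}
X_{k,\ell}=g\Big(\frac\tau L\Big)^{1-\delta}\Big(\frac SM\Big)^{\delta}Y^{-\delta},\qquad
g=L^{1-\delta}\big((a-1)M\big)^\delta .
\end{equation}
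Linearizing $\log X_{k,\ell}$ in the three factors gives the variance
\begin{equation}\label{eq:var}
\sigma_k^2=\frac{(1-\delta)^2k}{L}+\frac{(1-\delta)^2(k+1)}{(2a-1)L}+\frac{\delta^2}{M}.
\end{equation}
We use two elementary facts repeatedly.
\begin{itemize}
\item[(P1)] As a function of $L/(N+1)$, the ratio $g/(N+1)$ has a unique, nondegenerate maximum. It is attained at $1-\delta$ and equals $1-\delta$.
\item[(P2)] $X_{k,\ell}/g$ is bounded in probability, uniformly in $N,k,\ell$. It tends to $1$ in probability if $\ell,M\to\infty$.
\end{itemize}
For (P2), note that $\tau/L$ and $S/M$ have mean $1$ and variances $1/\ell$ and $1/M$. For large $T_\ell$, (\ref{eq:cum}) and Chebyshev's inequality show that $Y$ is close to $1$ with high probability. For bounded $T_\ell$, use $Y\ge(a-1)\rho_\ell/(kT_\ell)$.

\begin{thm}\label{thm:near}
Fix $\alpha>2$, and let the receiver cancel the nearest interferers.

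(a) There are $N_0$ and $\epsilon_0>0$, depending only on $\alpha$, with the following property. If $\epsilon\le1/2$, and either $N\ge N_0$ or $\epsilon\le\epsilon_0$, then every optimal pair has $k=1$.

(b) For each $\epsilon\in(1/2,1)$ there is $\eta>0$ such that, for all large $N$, every optimal pair has $k\ge\eta N$, and $C^\star_\epsilon$ is at least $1+\eta$ times the best single stream capacity.
\end{thm}

\begin{IEEEproof}
The proof treats three regimes. Bounded $\ell$ is covered by Lemma \ref{lem:few}, large $\ell$ by Lemma \ref{lem:exp}, and small $\epsilon$ by Lemma \ref{lem:small}. These are proved in Appendices \ref{app:few}--\ref{app:small}.

(a) Lemma \ref{lem:small} supplies $\epsilon_0$. Now let $N\to\infty$, let $\epsilon$ vary in a compact subset of $(0,1/2]$, and take any sequence of optimal pairs. It suffices to show that $k=1$ eventually.

By (P1) and (P2), a single stream with $L\sim(1-\delta)N$ supports the load $(1-\delta+o(1))N$. An optimal pair supports at least this load, so (P2) gives $g\asymp N$, and hence $L,M\asymp N$. If $\ell$ were constant along a subsequence, Lemma \ref{lem:few} would bound the load by $(1-c)g\le(1-c)(1-\delta)(N+1)$, which is too small. So $\ell\to\infty$. Then (P2) and (P1) force
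\begin{equation}\label{eq:frac}
L/N\to1-\delta .
\end{equation}

Suppose $k\ge2$ along a subsequence. Compare $X_{k,\ell}$ with the single stream variable $X_{1,L}$, which has the same $L$, $M$ and $g$. By (\ref{eq:var}), $\sigma_k-\sigma_1\ge c\,\ell^{-1/2}$. The constants in Lemma \ref{lem:exp} satisfy
\[
D_k-D_1\ge\frac{16k+5}{18}-\frac{11}6\ge\frac k9 .
\]
With $z=\Phi^{-1}(\epsilon)\le0$, that lemma gives
\[
\log\frac{Q_\epsilon(X_{k,\ell})}{Q_\epsilon(X_{1,L})}\le-\frac{c|z|}{\sqrt\ell}-\frac k{9N}+\frac{O(z^2)+o(1)}\ell .
\]
Since $z$ is bounded and $k/N\sim(1-\delta)/\ell$, the right side is eventually negative. This contradicts optimality.

(b) For fixed $\ell$ take $k=\lfloor(1-\delta)N/\ell\rfloor$, so that $g\sim(1-\delta)N$. We claim that $\liminf_N Q_\epsilon(X_{k,\ell})/g>1$ for some $\ell$. Otherwise, for every $\ell$ we could choose $N\ge\ell^2$ with $Q_\epsilon(X_{k,\ell})/g\le1+1/\ell$. Along that sequence Lemma \ref{lem:exp} gives $\log(Q_\epsilon/g)\ge c\,\ell^{-1/2}$, because $z>0$. This is a contradiction.

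Thus the optimal load is at least $(1+c)(1-\delta)N$ for large $N$. Now take any sequence with $k=o(N)$. Along subsequences, either $g=o(N)$ or $\ell,M\to\infty$. In both cases (P1) and (P2) bound the load by $(1-\delta+o(1))N$. Both assertions follow.
\end{IEEEproof}

\begin{cor}\label{cor:near}
Fix $\alpha>2$ and $\epsilon\le1/2$. As $N\to\infty$, the optimal $m$ satisfies $m/N\to1-2/\alpha$, and
\[
C^\star_\epsilon=A\Big(1-\frac2\alpha\Big)\Big(N+\Phi^{-1}(\epsilon)\sqrt{vN}+O(1)\Big),\qquad v=1+\frac{2(\alpha-2)}{\alpha(\alpha-1)} .
\]
\end{cor}
\begin{IEEEproof}
By Theorem \ref{thm:near} and (\ref{eq:frac}), we may take $k=1$ and $t=L/(N+1)-(1-\delta)\to0$. Then $\sigma_1=\sqrt{v/N}\,(1+O(|t|+1/N))$ and $g=(1-\delta)(N+1)(1-\Theta(t^2))$. Lemma \ref{lem:exp} gives
\[
Q_\epsilon(X_{1,L})=(1-\delta)\big(N+z\sqrt{vN}\big)-\Theta(Nt^2)+O\big(\sqrt N|t|+1\big).
\]
The sum of the last two terms is bounded above, and it is $O(1)$ when $t=O(1/N)$.
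\end{IEEEproof}

{\it Discussion:} All choices $k=o(N)$ have the same leading term, so scaling laws cannot separate them. Grouping streams at one location leaves the typical interference unchanged and increases its fluctuations. This hurts below the median and helps above it. At the median, a term of order $k$ decides in favor of one stream.

\subsection{Cancelation Using the CMSIR Algorithm}
For this rule the comparison can be made for every $N$.

\begin{thm}\label{thm:cmsir}
Let $\mu=x\,\pi\delta/\sin(\pi\delta)$ and $b=1+(k-1)(1-\delta)$. For all $N$, $k\le N$ and $\lambda$, every receiver with a self-nulling filter satisfies
\[
P_{out}\ge P\big(\Gamma_{N/b}\le\mu/b\big).
\]
If $\ell\ge2$, the CMSIR algorithm almost surely has the largest SIR among self-nulling filters. If in addition $k=1$, it meets the bound with equality.
\end{thm}

\begin{IEEEproof}
Project all channels on the orthogonal complement of the other $k-1$ own streams. They become i.i.d.\ Gaussian in dimension $n=N-k+1$. The matrix $\bW=\sum_i(d/d_i)^\alpha\bH_i\bH_i^*$ is almost surely finite and positive definite. The largest SIR is $\bh^*\bW^{-1}\bh$, attained at $\bq_0=\bW^{-1}\bh$.

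Let $\ell\ge2$, so that $1\le k(\ell-1)\le n-1$. Let $\bh_0\ne0$ be the projection of $\bh$ on $\bq_0$. Choose a subspace $V$ of dimension $k(\ell-1)$ with $\bh-\bh_0\in V\subset\bq_0^\perp$. The projection of $\bh$ on $V^\perp$ is $\bh_0$, which is an optimal filter. The channels of disjoint groups of $\ell-1$ interferers span i.i.d.\ uniformly distributed subspaces of this dimension. Almost surely these subspaces are dense, so some of them converge to $V$. By continuity, the supremum in the CMSIR algorithm is $\bh^*\bW^{-1}\bh$.

Next we use the formula of \cite{GSC}, also stated in \cite{Ali}. For i.i.d.\ standard complex Gaussian vectors in $\mathbb C^n$ and finitely many (at least $n$) weights $w_i>0$, it can be written as
\begin{equation}\label{eq:gsc}
P\Big(\bh^*\big(\textstyle\sum_iw_i\bh_i\bh_i^*\big)^{-1}\bh\le\beta\Big)=P\big(\textstyle\sum_iB_i\ge n\big).
\end{equation}
Here the $B_i$ are independent Bernoulli variables with means $\beta w_i/(1+\beta w_i)$. As interferers are added, the SIR decreases to a limit with a continuous law, and the sum increases. So (\ref{eq:gsc}) extends to the infinite network.

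The points $u_i=d_i^2/(d^2\beta^\delta)$ form a Poisson process of rate $x/k$. Interferer $i$ contributes to the sum a binomial variable with parameters $k$ and $1/(1+u_i^a)$. The total $Z$ is therefore compound Poisson with jumps in $\{1,\dots,k\}$, and the best filter has
\begin{equation}\label{eq:Z}
P_{out}=P(Z>N-k).
\end{equation}
The beta integrals
\[
\int_0^\infty\frac{du}{1+u^a}=\frac{\pi\delta}{\sin\pi\delta},\qquad
\int_0^\infty\frac{du}{(1+u^a)^2}=(1-\delta)\frac{\pi\delta}{\sin\pi\delta}
\]
give $\E Z=\mu$ and ${\rm Var}\,Z=b\mu$. The bound now follows from Lemma \ref{lem:tail} in Appendix \ref{app:tail}, with $h=k$ and $z=N$. For $k=1$, $Z$ is Poisson and (\ref{eq:Z}) equals $P(\Gamma_N\le\mu)$, which is the formula of \cite{Ali}.
\end{IEEEproof}

\begin{cor}\label{cor:cmsir}
Let the receiver use the CMSIR algorithm, or the best self-nulling filter.

(a) For every $N\ge2$, $\alpha>2$ and $\epsilon\le1/2$, every optimal pair has $k=1$, and
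\[
C^\star_\epsilon=A\,\frac{\sin\pi\delta}{\pi\delta}\,Q_\epsilon(\Gamma_N).
\]

(b) For $\epsilon>1/2$, the conclusion of Theorem \ref{thm:near}(b) holds.
\end{cor}

\begin{IEEEproof}
(a) A single stream supports $\mu=Q_\epsilon(\Gamma_N)$, which is less than $N$ by Lemma \ref{lem:gamma}. If $k\ge2$, then $b>1$. At this load, Theorem \ref{thm:cmsir} and Lemma \ref{lem:gamma} give
\[
P_{out}\ge P(\Gamma_{N/b}\le\mu/b)>P(\Gamma_N\le\mu)=\epsilon .
\]

(b) Fix a small $t>0$, and take $k=\lfloor tN\rfloor$, $m=k$ and $\mu=(1+t)N$. Then $b\mu\ge(1-\delta)kN$, so $N-k$ is within $O(\sqrt t)$ standard deviations of $\E Z$. The jumps of $Z$ are at most $k$, so its Berry--Esseen error is $O(k/\sqrt{b\mu})=O(\sqrt t)$. By (\ref{eq:Z}), $P_{out}\le1/2+O(\sqrt t)<\epsilon$ if $t$ is small and $N$ is large.

On the other hand, let $k\le\eta N$ and $\mu=(1+t/2)N$. Chebyshev's inequality gives $1-P_{out}\le4k\mu/(tN)^2$, which is less than $1-\epsilon$ for small $\eta$.
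\end{IEEEproof}

{\it Discussion:} The CMSIR capacity is linear in $N$ even for $k=m=1$, whereas \cite[Theorem 2]{VH} would give $O(N^{2/\alpha})$. The argument there treats the gains as having their usual laws after the best set has been selected. The selection changes those laws.

Self-nulling cannot simply be dropped from Corollary \ref{cor:cmsir}(a). For the unconstrained MMSE filter, (\ref{eq:gsc}) gives $P_{out}=P(Z+B\ge N)$, where $B$ is binomial with parameters $k-1$ and $\beta/(1+\beta)$. Take $k=N-1$, and let $\beta\to0$ and $\alpha\to\infty$ with $\mu$ fixed. Then $P_{out}\to P(\Gamma_2\le\mu/(N-1))$. For large $N$ this beats a single stream whenever $\epsilon>1-2/e$.

\section{With CSIT}\label{sec:csit}
Now each transmitter uses the $k$ strongest eigenmodes of its own $N\times N$ channel, whose squared singular values are $\gamma_1\ge\gamma_2\ge\cdots$. As in \cite{VH}, the outage constraint applies to the weakest stream. The receiver cancels the nearest interferers.

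\begin{thm}\label{thm:csit}
Fix $\alpha>2$ and $\epsilon<1/2$. For large $N$, every optimal pair has $k=1$. Moreover $m/N\to1-\delta$ and $C^\star_\epsilon\sim4^\delta A(1-\delta)N$. The pair $k=1$, $m=N-1$ has capacity only $O(N^{1-\delta})$.
\end{thm}

\begin{IEEEproof}
Let $n=N-k+1$. The interfering channels remain i.i.d.\ Gaussian, and the own streams arrive in orthogonal directions. Nulling $L-k$ random directions in dimension $n$ leaves the signal gain $\gamma_kB$. Here $B$ is an independent ${\rm Beta}(M,L-k)$ variable, with $B=1$ if $\ell=1$. Put $X'=\tau(nB/\Sigma)^\delta$. The variable that replaces (\ref{eq:X}) is
\[
X^{BF}=X'(\gamma_k/n)^\delta,\qquad\text{while}\qquad X_{k,\ell}\overset d=X'(\Gamma_n/n)^\delta ,
\]
with independent factors in both products.

We use two facts about the eigenvalues. First, $\gamma_1=4N+O_P(N^{1/3})$ \cite{Joh}. Second, the empirical law of the $\gamma_i/N$ converges to the density $(2\pi)^{-1}\sqrt{(4-t)/t}$ on $(0,4)$ \cite{MP}.

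Pass to a subsequence on which $k/N$ converges. If the limit is $1$, then $\gamma_k=o_P(N)$, so $X^{BF}\le\tau(\gamma_k/\rho_\ell)^\delta=o_P(N)$. Otherwise $n\asymp N$, so (P2) and Lemma \ref{lem:few} hold for $X'$ as well. In that case $\gamma_k/n\le4+o_P(1)$, because the limiting density is decreasing. A single stream with $L\sim(1-\delta)N$ supports the load $(4^\delta+o(1))(1-\delta)N$. As in the proof of Theorem \ref{thm:near}, optimal pairs therefore satisfy $\ell\to\infty$ and (\ref{eq:frac}), and they have this same asymptotic load.

By Lemma \ref{lem:exp}, $\log(X_{k,\ell}/g)/\sigma_k$ is asymptotically standard normal. Dividing characteristic functions shows the same for $\log(X'/g)/\sigma_k'$, where $\sigma_k'^2=\sigma_k^2-\delta^2/N$. Since $k/N=O(1/\ell)$, we also have $\gamma_k/n\le4+o_P(\ell^{-1/2})$, with equality for $k=1$. Hence
\[
\log\frac{Q_\epsilon(X^{BF})}{4^\delta g}\le\Phi^{-1}(\epsilon)\,\sigma'_k+o(\ell^{-1/2}),
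\]
again with equality for $k=1$. For $k\ge2$ and the same $L$, we have $\sigma_k'-\sigma_1'\ge c\,\ell^{-1/2}$. So one stream is strictly better.

Finally, $k=1$ and $m=N-1$ give $M=1$ and $g\asymp N^{1-\delta}$, and (P2) applies.
\end{IEEEproof}

{\it Discussion:} The last assertion differs from \cite[Corollary 3]{VH}, where $m=N-1$ is found to give linear growth. That calculation omits the norm of the inverting receive filter, which is the factor $B$ above.

\section{Conclusions}\label{sec:conc}
Without CSIT, the optimal number of streams for large $N$ changes from one to order $N$ at the outage constraint $1/2$. For the CMSIR algorithm, single stream optimality holds on the whole range $\epsilon\le1/2$ for every $N$ and $\alpha$. We expect the same when the nearest interferers are canceled. For that rule our proof leaves, for each $\alpha$, finitely many $N$ with $\epsilon_0<\epsilon\le1/2$, and it does not give explicit values of $N_0$ and $\epsilon_0$.

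\appendices
\section{Lower bound on the tail of a Poisson sum}\label{app:tail}
The next proof uses the Stein operator for compound Poisson laws of Barbour, Chen and Loh \cite{BCL}. The number $p$ in it is a posterior probability under a flat prior. Asymptotic comparisons of such quantities with tail probabilities appear in Welch and Peers \cite{WP}.

\begin{lemma}\label{lem:tail}
Let $Z$ be the sum of the points of a Poisson process on $(0,h]$, with mean $\mu\in(0,\infty)$ and variance $b\mu$. For every $z>0$,
\[
P(Z>z-h)\ge P(\Gamma_{z/b}\le\mu/b).
\]
\end{lemma}

\begin{IEEEproof}
Let $\nu$ be the intensity measure and $\Lambda(s)=\int(e^{sy}-1)\nu(dy)$. This function is $o(|s|)$ as $s\to-\infty$ and superlinear as $s\to\infty$. Define
\[
f_-(w)=\int_{-\infty}^0e^{sw-\Lambda(s)}ds,\qquad f_+(w)=\int_0^\infty e^{sw-\Lambda(s)}ds,\qquad p=\frac{f_-(z)}{f_-(z)+f_+(z)} .
\]
The function $f_-$ is finite and decreasing for $w>0$, and $f_+$ is finite and increasing for $w\ge0$. Let
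\[
{\cal A}f(w)=wf(w)-\int yf(w+y)\,\nu(dy).
\]
Mecke's formula gives $\E\,{\cal A}f(Z)=0$ for bounded $f$. The operator ${\cal A}$ maps $e^{sw-\Lambda(s)}$ to its derivative in $s$. Therefore ${\cal A}f_-=1$ and ${\cal A}f_+=-1$.

Take $f=pf_+$ on $[0,z]$ and $f=(1-p)f_-$ on $[z,\infty)$. The pieces agree at $z$, and $f$ is bounded. For $w\ge z$ we have ${\cal A}f(w)=1-p$. The function $\chi=pf_+-(1-p)f_-$ is increasing, vanishes at $z$, and has ${\cal A}\chi=-1$. For $w<z$,
\[
{\cal A}f(w)=-p+\int_{y>z-w}y\,\chi(w+y)\,\nu(dy).
\]
The integral is zero if $w\le z-h$. In any case it is at most
\[
\int y\,\chi(z+y)\,\nu(dy)=z\chi(z)-{\cal A}\chi(z)=1 .
\]
Thus ${\cal A}f(w)\le{\bf 1}\{w>z-h\}-p$ for all $w\ge0$. Taking expectations gives $P(Z>z-h)\ge p$.

It remains to bound $p$. The probability measure $y\nu(dy)/\mu$ has mean $b$. The function $y\mapsto(e^{sy}-1)/y=\int_0^se^{uy}du$ is convex for $s>0$ and concave for $s<0$. By Jensen's inequality, $\Lambda(s)\ge\mu(e^{sb}-1)/b$ for $s>0$, and the reverse holds for $s<0$. Replacing $\Lambda$ by $\mu(e^{sb}-1)/b$ can therefore only decrease $p$. After this replacement, the substitution $t=\mu e^{sb}/b$ turns $p$ into $P(\Gamma_{z/b}\le\mu/b)$.
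\end{IEEEproof}

We also need a classical property of the gamma law, and include a proof.

\begin{lemma}\label{lem:gamma}
For $0<t\le1$, $P(\Gamma_p\le pt)$ is strictly decreasing in $p>0$. In particular, $P(\Gamma_p\le p)>1/2$.
\end{lemma}
\begin{IEEEproof}
The density of $\sqrt p\,\log(\Gamma_p/(pt))$ at $u$ is proportional to
\[
\exp\Big\{\sqrt p\,(1-t)u-tu^2\int_0^1(1-y)e^{uy/\sqrt p}dy\Big\}.
\]
This expression strictly increases with $p$ for $u>0$, and strictly decreases for $u<0$. This proves the first claim. The second follows by letting $p\to\infty$ and using the central limit theorem.
\end{IEEEproof}

\section{Outage probability with few canceled interferers}\label{app:few}
\begin{lemma}\label{lem:few}
For each fixed $\ell$ there is $c>0$ such that $\liminf P(X_{k,\ell}\le(1-c)g)>1/2$ as $k,M\to\infty$.
\end{lemma}
\begin{IEEEproof}
Let $J=\sum_{n\ge\ell}(\ell/T_n)^a$. Conditionally on the points $T_n$, Chebyshev's inequality shows that $X_{k,\ell}/g$ tends in probability to $((a-1)J/\ell)^{-\delta}$. It suffices to prove that $P(J>\ell/(a-1))>1/2$.

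The sum $Z=\sum_{n\ge1}\min\{1,(\ell/T_n)^a\}$ has jumps at most $1$ and mean $\mu=\ell+\ell/(a-1)$. Also $J\ge Z-(\ell-1)$. Hence $P(J>\ell/(a-1))\ge P(Z>\mu-1)$. This exceeds $1/2$ by Lemmas \ref{lem:tail} and \ref{lem:gamma}, with $z=\mu$.
\end{IEEEproof}

\section{Outage probability with many canceled interferers}\label{app:exp}
\begin{lemma}\label{lem:exp}
Let $\ell\to\infty$ and $L/N\to1-\delta$, with $k$ otherwise arbitrary. Let $z=\Phi^{-1}(\epsilon)$ stay bounded. Then
\[
\log\frac{Q_\epsilon(X_{k,\ell})}g=z\sigma_k-\frac{D_k}N+\frac{O(z^2)+o(1)}\ell ,
\]
where $D_k=D_k(L,M)$ satisfies $(16k+5)/18\le D_k\le(9k+2)/6$.
\end{lemma}

\begin{IEEEproof}
All estimates below are uniform in $k$. Note that $\sigma_k\asymp\ell^{-1/2}$ and $k/N\asymp1/\ell$.

{\it Step 1: the interference.} Condition on $T_\ell\in[\ell/2,2\ell]$, an event whose complement is exponentially unlikely. Put
\[
U=\frac{\Sigma-k-\kappa_1}{\sqrt{\kappa_2}},\qquad \zeta=\frac{\kappa_3}{\kappa_2^{3/2}}=O(\ell^{-1/2}).
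\]
By (\ref{eq:cum}), both $\kappa_4/\kappa_2^2$ and ${\rm Var}(\rho_\ell)/\kappa_2$ are $O(1/\ell)$. So for $|t|\le\ell^{1/6}$,
\[
\E e^{itU}=e^{-t^2/2}\Big(1+\frac{\zeta(it)^3}6+O\Big(\frac{t^2+t^6}\ell\Big)\Big).
\]
For larger $t$, use $\int_1^\infty(1-\cos(yu^{-a}))du\ge c\min\{y^2,|y|^\delta\}$ and $P(1/2\le\Gamma_k/k\le2)\ge c$. These give
\[
|\E e^{itU}|\le\exp\big(-c\min\{t^2,\ \ell^{1-\delta/2}|t|^\delta\}\big).
\]
Fourier inversion now yields, uniformly in $y$,
\[
P(U\le y\mid T_\ell)=\Phi(y)-\tfrac16\zeta(y^2-1)\varphi(y)+O(1/\ell).
\]
The variable $G_2+\zeta(G_2^2-1)/6$, with $G_2$ an independent standard normal, has the same expansion. Given $\tau$ and $S$, the outage event is a half-line in $U$. We may therefore replace $U$ by this variable, at a cost $O(1/\ell)$ in probability. The replacement gives
\[
Y=1+(a-1)\sqrt{\frac{k+1}{(2a-1)\tau}}\;G_2+\frac{a-1}\tau\Big[k+\frac r6(G_2^2-1)\Big],\qquad r=\frac{(k+2)(2a-1)}{3a-1}.
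\]

{\it Step 2: a quadratic expansion.} Write $T_\ell$ and $S$ as increasing functions of independent standard normals $G_1$ and $G_3$. The gamma quantile expansion \cite{Temme} states that, for $|G|\le2\log p$,
\[
\log\frac{\Gamma_p}p=\frac G{\sqrt p}-\frac{G^2+2}{6p}+O\Big(\frac{1+|G|^3}{p^{3/2}}\Big).
\]
Let $s_1^2,s_2^2,s_3^2$ be the three terms of (\ref{eq:var}), with $s_i>0$. Define the standard normal variable $G_0=(s_1G_1-s_2G_2+s_3G_3)/\sigma_k$. Outside an event of probability $o(1/\ell)$, all $|G_i|\le\log\ell$. There, (\ref{eq:fac}) gives
\[
\log(X_{k,\ell}/g)=\sigma_kG_0-H+O(\ell^{-3/2}\log^3\ell),
\]
where, with $u=(a-1)(k+1)/(2(2a-1))$,
\[
H=\frac{1-\delta}L\Big[\frac k6(G_1^2+2)+k+\frac r6(G_2^2-1)-uG_2^2\Big]+\frac{\delta(G_3^2+2)}{6M}-\frac{s_1s_2G_1G_2}{2(1-\delta)} .
\]

The coefficients of $H/\sigma_k$ are $O(\ell^{-1/2})$. Condition on the part of $(G_1,G_2,G_3)$ orthogonal to $G_0$. The inequality $\log(X_{k,\ell}/g)\le\sigma_ky$ then reads
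\[
G_0\le y+\sigma_k^{-1}H|_{G_0=y}+O(\ell^{-1}\log^3\ell).
\]
Expanding $\Phi$ and averaging gives, uniformly for bounded $y$,
\[
P\big(\log(X_{k,\ell}/g)\le\sigma_ky\big)=\Phi(y)+\frac{\varphi(y)}{\sigma_k}\E[H\mid G_0=y]+o(\ell^{-1/2}).
\]
Hence $\log(Q_\epsilon/g)=z\sigma_k-\E[H\mid G_0=z]+o(1/\ell)$. Since $H$ has no linear terms, $\E[H\mid G_0=z]=\E[H\mid G_0=0]+O(z^2/\ell)$.

{\it Step 3: the constant.} Let $p_i=s_i^2/\sigma_k^2$, so that $p_1+p_2+p_3=1$. Given $G_0=0$, the mean of $G_i^2$ is $1-p_i$, and the mean of $G_1G_2$ is $s_1s_2/\sigma_k^2$. Both $(1-\delta)/L$ and $\delta/M$ are $(1+o(1))/N$. Thus $\E[H\mid G_0=0]=D_k/N+o(1/\ell)$, with
\[
D_k=\frac{3k+1}2-p_1\Big(\frac k6+u\Big)-p_2\Big(\frac k2+\frac r6\Big)-p_3\Big(\frac16+u\Big).
\]
We have $0\le u\le(k+1)/4$ and $0\le r\le2(k+2)/3$. So each of the three brackets lies between $1/6$ and $(11k+4)/18$. This gives the stated bounds on $D_k$.
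\end{IEEEproof}

\section{Comparison at small outage probability}\label{app:small}
\begin{lemma}\label{lem:small}
There is $\epsilon_0=\epsilon_0(\alpha)>0$ such that the following holds for all $N$. If $k\ge2$, $x>0$ and $P(X_{k,\ell}\le x)\le\epsilon_0$, then $P(X_{1,L'}\le x)<P(X_{k,\ell}\le x)$ for some $L'\le N$.
\end{lemma}

\begin{IEEEproof}
Write $P_k$ and $P_1$ for the two probabilities, and put $M'=N+1-L'$. If the lemma fails, there is a sequence of counterexamples with $P_k\to0$. We pass to subsequences freely, and show that $P_1<P_k$ eventually for a suitable $L'$.

{\bf Case 1: $y=x/N\to0$.} Let $e_0=\min\{\ell,aM\}$. The event $\rho_\ell\ge N$ has probability at least $e^{-N}$. On it, outage occurs if $\tau\le Ly$ and $S\le M$. It also occurs if $\tau\le L$ and $S\le My^a$. For integers $p\le N$ and $t\le1$, we have $P(\Gamma_p\le pt)\ge e^{-pt}(pt)^p/p!\ge e^{-N}t^p$. Therefore
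\begin{equation}\label{eq:low}
P_k\ge\tfrac12e^{-2N}y^{e_0}.
\end{equation}

For the single stream, choose $B=B(\alpha)\ge2$ with $\psi_1(1/B)\le1/2$. Then $\E[e^{\Sigma/B}\mid\tau]\le2e^{\tau/2}$. Also $(\Sigma/N)^{\delta p}\le B^Ne^{\Sigma/B}$ for $0<p\le N$. For $0<p<\min\{L',aM'\}$, Markov's inequality gives
\begin{equation}\label{eq:up}
P_1\le y^p\,\E\Big(\frac N{X_{1,L'}}\Big)^p\le2(2B)^Ny^p\;\frac{N^p\,\Gamma(L'-p)}{\Gamma(L')}\;\frac{N^{\delta p}\,\Gamma(M'-\delta p)}{\Gamma(M')} .
\end{equation}

If $N$ is constant, take $L'=\ell+1$. Then $\min\{L',aM'\}>e_0$. Indeed, either $M'>M$, or else $k=2$ and $\ell=1$, in which case $e_0=1<a$. With $p>e_0$, (\ref{eq:low}) and (\ref{eq:up}) give $P_1/P_k\to0$.

If $N\to\infty$, take $L'=\lceil N/2\rceil$ and $p=tN$, with a fixed $t\in(a/(2a+1),1/2)$. Stirling's formula turns (\ref{eq:up}) into $P_1\le K^Ny^p$. Since $2\ell+M\le N+1$, we have $e_0\le a(N+1)/(2a+1)$. Hence $P_1/P_k\le(Ky^c)^N\to0$.

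{\bf Case 2: $x/N$ is bounded away from zero.} Then $N\to\infty$, since $P_k\to0$. By (P2), $x/g$ is bounded. We may thus assume that $x/N\to\xi\in(0,\infty)$ and $L/N\to\theta\in(0,1)$. The number $\Delta=\log(g/x)$ is bounded. We take $L'=L$.

We start with two rough bounds, valid for bounded $\Delta\ge0$:
\begin{equation}\label{eq:rough}
P_k\ge ce^{-K\ell\Delta^2},\qquad P_1\le Ke^{-cN\Delta^2}.
\end{equation}
The second follows from Chernoff bounds, since outage requires one of the three random factors in (\ref{eq:fac}) to be at most $e^{-\Delta/3}$. For the first, put $\Delta'=\Delta/(1-\delta)$. Outage occurs if
\[
S\le M,\qquad Y\ge1,\qquad \log(\ell/T_\ell)\in[\Delta',\Delta'+\ell^{-1/2}].
\]
By Stirling's formula, $\log(\ell/T_\ell)$ has density at least $c\sqrt\ell\,e^{-\ell t^2/2}$ at $t\ge0$. On the last event $T_\ell\ge c$, so $\Sigma^0$ has bounded conditional kurtosis by (\ref{eq:cum}). It therefore exceeds its conditional mean with probability at least $c$, and then $Y\ge1$. This proves (\ref{eq:rough}).

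By monotonicity, $P_k\ge c$ when $\Delta\le0$. So $P_k\to0$ forces $\Delta>0$ and $\ell\Delta^2\to\infty$. If $k\to\infty$, then $\ell=o(N)$, and (\ref{eq:rough}) gives $P_1/P_k\to0$.

It remains to treat constant $k$. Conditioning on $T_{\ell-1}$ instead of $T_\ell$, write
\[
X_{k,\ell}=\tau'(S/\Sigma')^\delta,\qquad \tau'=kT_{\ell-1},\qquad \E[e^{s\Sigma'}\mid\tau']=e^{\tau'\psi_k(s)} .
\]
The pair $(\tau',\Sigma')$ is distributed as a sum of $\ell-1$ i.i.d.\ vectors, and $S$ is an independent sum of $M$ exponentials. The summands have finite exponential moments near the origin. Two standard results therefore apply to these sums. On scales between $\sqrt N$ and $N$, they satisfy the moderate deviation principle with the Gaussian rate \cite[Theorem 3.7.1]{DZ}. On scale $N$, they satisfy Cram\'er's theorem, whose rate is the Legendre transform of the cumulant generating function \cite[Corollary 6.1.6]{DZ}.

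Suppose $\Delta\to0$. Since $N\Delta^2\to\infty$, the first result and linearization of $\log X_{k,\ell}$ give
\[
\log P_k\sim-\frac{\Delta^2}{2\sigma_k^2},\qquad \log P_1\sim-\frac{\Delta^2}{2\sigma_1^2}.
\]
By (\ref{eq:var}), $\sigma_k/\sigma_1$ has a limit greater than $1$. So $P_1<P_k$ eventually.

Suppose instead that $\Delta$ has a positive limit. In the coordinates $(t,r,w)=(\tau'/N,\Sigma'/\tau',S/N)$, Cram\'er's rate function is
\[
I_k(t,r,w)=\frac\theta k\,\omega\Big(\frac t\theta\Big)+t\,\psi_k^*(r)+(1-\theta)\,\omega\Big(\frac w{1-\theta}\Big).
\]
Here $\omega(u)=u-1-\log u$, and $\psi_k^*$ is the Legendre transform of $\psi_k$. The function $I_k$ is smooth on $(0,\infty)^3$ and has compact level sets there. Hence
\[
\frac1N\log P_k\to-\min_FI_k,\qquad F=\{t^{1-\delta}(w/r)^\delta\le\xi\},
\]
and likewise for $P_1$.

The only critical point of $I_1$ is its zero, which lies outside $F$ because $\lim\Delta>0$. At a minimizer of $I_1$ on $F$, the Lagrange multiplier is therefore strictly positive. The equation for $t$ then gives $t-\theta+t\psi_1^*(r)<0$. So $t<\theta$ and $\omega(t/\theta)>0$. Moreover $(u^k-1)/k\ge u-1$ for $u>0$, so $\psi_k\ge\psi_1$ and $\psi_k^*\le\psi_1^*$. Thus $I_k<I_1$ at this minimizer, and $P_1<P_k$ eventually.
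\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{VH} R. Vaze and R. W. Heath Jr., ``Transmission capacity of ad-hoc networks with multiple antennas using transmit stream adaptation and interference cancelation,'' arXiv:0912.2630.
\bibitem{Weber} S. Weber, X. Yang, J. G. Andrews and G. de Veciana, ``Transmission capacity of wireless ad hoc networks with outage constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{JAW} N. Jindal, J. G. Andrews and S. Weber, ``Multi-antenna communication in ad hoc networks: Achieving MIMO gains with SIMO transmission,'' arXiv:0809.5008.
\bibitem{LMC} R. H. Y. Louie, M. R. McKay and I. B. Collings, ``Open-loop spatial multiplexing and diversity communications in ad hoc networks,'' arXiv:1009.3090.
\bibitem{WA} S. Weber and J. G. Andrews, ``Transmission capacity of wireless networks,'' arXiv:1201.0662.
\bibitem{Ali} O. Ben Sik Ali, C. Cardinal and F. Gagnon, ``Performance of optimum combining in a Poisson field of interferers and Rayleigh fading channels,'' arXiv:1001.1482.
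\bibitem{GSC} H. Gao, P. J. Smith and M. V. Clark, ``Theoretical reliability of MMSE linear diversity combining in Rayleigh-fading additive interference channels,'' \emph{IEEE Trans. Commun.}, vol. 46, 1998.
\bibitem{LMJC} R. H. Y. Louie, M. R. McKay, N. Jindal and I. B. Collings, ``Spatial multiplexing with MMSE receivers: Single-stream optimality in ad hoc networks,'' arXiv:1003.3056.
\bibitem{Joh} K. Johansson, ``Shape fluctuations and random matrices,'' \emph{Comm. Math. Phys.}, vol. 209, 2000.
\bibitem{MP} V. A. Marchenko and L. A. Pastur, ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Math. USSR-Sb.}, vol. 1, 1967.
\bibitem{BCL} A. D. Barbour, L. H. Y. Chen and W.-L. Loh, ``Compound Poisson approximation for nonnegative random variables via Stein's method,'' \emph{Ann. Probab.}, vol. 20, 1992.
\bibitem{WP} B. L. Welch and H. W. Peers, ``On formulae for confidence points based on integrals of weighted likelihoods,'' \emph{J. Roy. Statist. Soc. B}, vol. 25, 1963.
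\bibitem{Temme} N. M. Temme, ``Asymptotic inversion of incomplete gamma functions,'' \emph{Math. Comp.}, vol. 58, 1992.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\end{thebibliography}
\end{document}
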